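\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\title{The cofiber of the Bott map \\ without the slice filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\renewcommand \H {\mathcal H}
\newcommand \Sph {\mathbb S}
\newcommand \Z {\mathbb Z}
\newcommand \Kt {(K/\tau)}
\newcommand \dimLQ {\dim_{\mathrm{LQ}}}
\DeclareMathOperator \Spec {Spec}
\DeclareMathOperator \Griff {Griff}
\DeclareMathOperator \GL {GL}

\newtheorem {thm} {Theorem}
\newtheorem* {thmprime} {Theorem 1$'$}
\newtheorem {prop} {Proposition}
\numberwithin {prop} {section}
\newtheorem {lem} [prop] {Lemma}

\begin{document}
\maketitle

\begin{abstract}
Addington and Elmanto constructed a spectral sequence that starts from the Bloch--Ogus groups of a smooth variety and converges to the cofiber of the Bott map on its algebraic K-theory mod $m$. We give a simpler construction in the same generality. It uses the norm residue theorem, as a statement about symbols, and classical properties of K-theory and \'etale cohomology. It does not use the slice filtration, the motivic spectral sequence, or the Beilinson--Lichtenbaum comparison. These are replaced by a short induction on semilocal simplices, which computes the Zariski stalks of the cofiber.
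\end{abstract}

\section*{Introduction}

Let $X$ be a smooth complex variety and let $m>1$. The Bott element acts on the algebraic K-theory of $X$ with $\Z/m$ coefficients, giving an exact triangle of spectra
\[ K(X,\Z/m)[2] \xrightarrow{\ \tau\ } K(X,\Z/m) \longrightarrow K/\tau(X,\Z/m). \]
The third term measures the failure of Bott periodicity. Addington and Elmanto \cite{ae} define the \emph{Lichtenbaum--Quillen dimension} $\dimLQ(X)$ of a smooth projective $X$ as the least $d$ such that $\Kt_n(X,\Z/m)=0$ for all $n>d$ and all $m$. Their computations of it rest on the following theorem, in which $\H^j_X(A)$ is the Zariski sheaf associated to $U\mapsto H^j_{\mathrm{sing}}(U,A)$.

\begin{thm}[{\cite[Thm.~1]{ae}}] \label{main}
For every smooth complex variety $X$ and every $m$, there is a convergent spectral sequence, functorial in $X$,
\[ E_2^{p,q} = H^p(\H^{-q}_X(\Z/m)) \Longrightarrow \Kt_{-p-q}(X,\Z/m). \]
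\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}, including the case $m\equiv 2 \pmod 4$ and the version over other fields, \cite[Thm.~1$'$]{ae}.

The proof in \cite{ae} starts from the slice filtration on K-theory, whose graded pieces are motivic cohomology by work of Voevodsky and Levine \cite{levine}, partly shortened by Bachmann and Elmanto \cite{be}. It then needs Pelaez's theorem that the filtration is multiplicative \cite{pelaez}, the agreement of the resulting products with the motivic and \'etale ones, and the Beilinson--Lichtenbaum description of the motivic complexes.

We use none of these. By Zariski descent, it is enough to give natural isomorphisms
\begin{equation} \label{local}
H^n_{\text{\'et}}(R,\mu_m^{\otimes n}) \cong \Kt_n(R,\Z/m)
\end{equation}
for the local rings $R$ of $X$. Products of units give a map from left to right. In the lowest degree where it might fail to be bijective, taking residues shows that its kernel and cokernel are constant on the semilocal simplices over a field. On the other hand, in degrees $\ge 2$ both theories are contractible on those simplices, because units and invertible matrices extend from the boundary of a simplex to the whole. This forces the kernel and cokernel to vanish.

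The deep input is the norm residue theorem of Rost and Voevodsky, on which \cite{ae} also depends. Its proof involves motivic cohomology, but we need only its statement, which does not mention Quillen's K-theory. In particular we do not assume the Lichtenbaum--Quillen conjecture: the bound $\dimLQ(X)\le\dim(X)$ follows from Theorem \ref{main}, since $\H^j_X(\Z/m)=0$ for $j>\dim(X)$.

\subsection*{Relation to earlier work}

The isomorphism \eqref{local} is not new. For fields it goes back to a conjecture of Suslin \cite{suslin}, and Kahn \cite{kahn_semilocal} computed the K-theory of non-exceptional semilocal rings for $m=2^\nu\ge4$. The proofs that we know pass through some form of the motivic spectral sequence \cite{fs}; see \cite[\S VI.4]{kbook}, or \cite[\S10]{ershov} for a recent argument of this kind. Quoting \eqref{local} would therefore only move that machinery into a reference, and we prove it directly.

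Semilocal simplices were used by Suslin and Voevodsky \cite{sv} to deduce the Beilinson--Lichtenbaum conjecture from the Bloch--Kato conjecture, and our induction is in the spirit of their argument and that of Geisser and Levine \cite{gl}. Lemma \ref{etale} and its proof are due to Kahn \cite[Prop.~1.1 and \S6]{kahn_mult}. The first half of the proof of Lemma \ref{K} is the known computation of the zeroth layer of K-theory \cite{fs,levine}. We include full proofs of both. What we have not seen elsewhere is their application to $K/\tau$, in the second half of the proof of Lemma \ref{K} and in Proposition \ref{stalks}, which makes the higher layers unnecessary.

\subsection*{Geometric consequences}

The applications in \cite{ae} now go through unchanged. For completeness, \S\ref{4folds} gives a condensed version of Addington and Elmanto's deduction of the principal one; we claim no novelty for that section. Here $N^*$ is the coniveau filtration, and $\Griff_1$ is the group of homologically trivial 1-cycles modulo algebraic equivalence.

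\begin{thm}[{\cite[Thm.~4]{ae}}] \label{4fold_thm}
The following hold for a rationally connected smooth complex projective 4-fold $X$.
\begin{enumerate}
\item[(a)] $\dimLQ(X)\le3$ exactly when $\Griff_1(X)=0$ and $N^2H^5(X,\Z)=H^5(X,\Z)$.
\item[(b)] $\dimLQ(X)\le2$ exactly when the conditions of (a) hold and all integral Hodge classes of degrees 4 and 6 are algebraic.
\item[(c)] For $\dimLQ(X)\le1$ it is necessary that the conditions of (b) hold, that $h^{1,3}(X)=0$, and that $H^5(X,\Z)$ be torsion-free. When $H^3(X,\Z)$ is torsion-free, this is also sufficient.
\end{enumerate}
\end{thm}

\subsection*{Conventions}

Rings are commutative, and smooth schemes are of finite type. K-theory is connective. For a spectrum $M$, we write $M[1]$ for its suspension, $M/m$ for its tensor product with the Moore spectrum $\Sph/m$, and $M_{\ge n}$ for its $n$-connective cover.

\section{General results}

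\subsection{The Bott map} \label{bott}

Set $m'=2m$ if $m\equiv2\pmod 4$, and $m'=m$ otherwise. We work over a field $F$ that contains $1/m$ and a primitive $m'$-th root of unity $\zeta$. Choose a class $\beta\in K_2(F,\Z/m')$ whose Bockstein is $\zeta\in K_1(F)$.\footnote{In \cite{ae} the Brauer group of $F$ is assumed to have no $m'$-torsion, which makes $\beta$ unique. We will not need this.} Choose also an action
\[ a\colon \Sph/m'\otimes\Sph/m\to\Sph/m, \]
by which we mean only a map whose restriction to $\Sph\otimes\Sph/m$ is the identity. The purpose of $m'$ is to make this possible \cite[App.~A]{thomason}. For any $K(F)$-module $M$, the Bott map is the composition
\[ \tau\colon (M/m)[2]\xrightarrow{\beta\otimes1}K(F)/m'\otimes M/m\longrightarrow M/m, \]
where the second arrow combines $a$ with the module structure. For $M=K(X)$ this is the map of \cite{ae}. We call its cofiber $K/\tau(X)$, leaving out the coefficients from now on.

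The cofiber of $\tau$ is an exact functor of $M$ that preserves colimits and receives a natural map from $M$. Thus $K/\tau$ inherits the basic properties of K-theory \cite{quillen}. It commutes with finite products and filtered colimits of rings. On regular noetherian schemes it is homotopy invariant, satisfies Nisnevich excision, and has localization sequences, compatible with those of $K$.

Beyond this, we need just one fact about $\tau$.

\begin{lem} \label{bockstein}
The Bockstein of $\tau(1)\in K_2(F,\Z/m)$ generates $\mu_m(F)$.
\end{lem}
\begin{proof}
The class $\tau(1)$ is the image of $\beta$ under the restriction $\Sph/m'\otimes\Sph\to\Sph/m$ of $a$. This map has degree 1 on the bottom cell, hence degree $m'/m$ on the top cell. So the Bockstein of $\tau(1)$ is $\zeta^{m'/m}$.
\end{proof}

\subsection{Symbols} \label{symbols}

Write $H^n(-)=H^n_{\text{\'et}}(-,\mu_m^{\otimes n})$. The twist can be ignored when convenient, because $\mu_m\subset F$. For an $F$-algebra $R$ and $n\ge1$, multiplying the classes of units in $H^1$ or in $K_1$ gives natural maps
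\[ h\colon (R^\times)^{\otimes n}\to H^n(R), \qquad s\colon (R^\times)^{\otimes n}\to K_n(R)\to\Kt_n(R). \]
Call $R$ \emph{smooth semilocal} if it is the semilocal ring, at finitely many points, of a smooth affine scheme over some \emph{infinite} field $L\supset F$. Such a ring is a finite product of domains, and $L$ itself is an example.

We quote two results.
\begin{itemize}
\item[(N)] \emph{The norm residue theorem.} If $R$ is semilocal and contains an infinite field, then $h$ is surjective. If $R$ is a field, then $\ker h$ is generated by multiples of $m$ and by the Steinberg tensors $\dotsb\otimes u\otimes(1-u)\otimes\dotsb$. The case of fields is due to Rost and Voevodsky \cite{voevodsky}. For the passage to semilocal rings see Kerz \cite[Thm.~1.2]{kerz}; we use only the surjective half of his statement.

\item[(G)] \emph{The Bloch--Ogus--Gabber theorem} \cite{bo}, \cite[\S2 and \S\S5.1--5.3]{cthk}. Let $R$ be a smooth semilocal domain over $L$, with fraction field $Q$. Then the sequence
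\[ 0\to H^n(R)\to H^n(Q)\xrightarrow{\ \partial\ }\bigoplus_x H^{n-1}(\kappa(x)) \]
is exact, where $x$ runs over primes of height 1. Moreover, $\pi_nG(R)\to\pi_nG(Q)$ is injective for every homotopy invariant presheaf of spectra $G$ on smooth $L$-schemes that satisfies Nisnevich excision, and in particular for $G=K/\tau$.
\end{itemize}

We claim that for smooth semilocal $R$ there is a unique homomorphism
\[ \sigma_n\colon H^n(R)\to\Kt_n(R) \qquad\text{with}\qquad \sigma_n\circ h=s. \]
Since $h$ is surjective, we need only check that $s$ kills $\ker h$. For a field this follows from (N), because the Steinberg relation holds in $K_2$ and $s$ factors through $K_n/m$. For a domain it then follows from the injectivity of $\Kt_n(R)\to\Kt_n(Q)$, and a product can be treated one factor at a time. The surjectivity of $h$ also shows that $\sigma_n$ is natural for all $F$-algebra maps.

For a semilocal domain we have $K_0(R)=\Z$ and $K_1(R)=R^\times$. The source of $\tau$ is 2-connective, so $\Kt_n(R)=0$ for $n<0$, and
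\begin{equation} \label{low}
\Kt_0(R)=\Z/m=H^0(R), \qquad \Kt_1(R)=R^\times/m=H^1(R).
\end{equation}
In particular $\sigma_1$ is bijective.

\subsection{Two vanishing results on semilocal simplices} \label{simplices}

Fix an infinite field $L\supset F$. Let $R_p$ be the semilocal ring of the simplex
\[ \Spec L[t_0,\dotsc,t_p]/(t_0+\dotsb+t_p-1) \]
at its $p+1$ vertices. These form a simplicial $L$-algebra $R_\bullet$, whose face maps are the quotients $R_p\to R_p/t_i\cong R_{p-1}$. Recall that a simplicial set is contractible if every map to it from $\partial\Delta^p$ extends to $\Delta^p$.

\begin{lem}[Kahn] \label{etale}
For $n\ge2$, the simplicial Abelian group $H^n(R_\bullet)$ is contractible.
\end{lem}
\begin{proof}
Units lift along surjections of semilocal rings. So by (N), restriction from one closed subscheme of $\Spec R_p$ to a smaller one is surjective on $H^j$ for all $j\ge1$. Taking $j=n-1$, we see that the Mayer--Vietoris sequence of two closed subschemes $Y$ and $Z$ gives an exact sequence
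\[ 0\to H^n(Y\cup Z)\to H^n(Y)\oplus H^n(Z)\to H^n(Y\cap Z). \]
In particular, a class of degree $n$ on a finite union of closed subschemes is determined by its restrictions to them.

A map $\partial\Delta^p\to H^n(R_\bullet)$ is a collection of classes $\alpha_i$ on the faces $D_i=\{t_i=0\}$ that agree on pairwise intersections. Suppose that $\alpha_0,\dotsc,\alpha_{i-1}$ have been glued to a class on $Y=D_0\cup\dotsb\cup D_{i-1}$. This class agrees with $\alpha_i$ on $D_j\cap D_i$ for each $j<i$, hence on $Y\cap D_i$, so the two can be glued. We end with a class on $D_0\cup\dotsb\cup D_p$, and it lifts to $H^n(R_p)$ because restriction is surjective.
\end{proof}

For a functor $G$ from rings to connective spectra, let $|G|$ be the geometric realization of $G(R_\bullet)$. This operation preserves exact triangles. The skeletal filtration gives a first-quadrant spectral sequence
\begin{equation} \label{skeletal}
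E^2_{p,q}=\pi_p\bigl((\pi_qG)(R_\bullet)\bigr)\Longrightarrow\pi_{p+q}|G|, \qquad d^r\colon E^r_{p,q}\to E^r_{p-r,\,q+r-1}.
\end{equation}

\begin{lem} \label{K}
We have $|\Kt_{\ge2}|=0$.
\end{lem}
\begin{proof}
First we show that
\begin{equation} \label{layer0}
|K|=\Z \qquad\text{and}\qquad |K_{\ge2}|=0.
\end{equation}
The element $t_0\in R_1$ has faces 0 and 1, so the ring $\pi_0(R_\bullet)$ is zero, and so are the modules $\pi_i(R_\bullet)$ over it. Thus $R_\bullet$ is a contractible Kan complex. For $p\ge1$, a map $\partial\Delta^p\to\GL_N(R_\bullet)$ therefore extends, entry by entry, to a matrix over $R_p$. This matrix is invertible because it is invertible at the vertices. Hence $\GL_N(R_\bullet)$ is contractible for every $N$, and so is the realization of $B\GL(R_\bullet)$.

The natural map $B\GL(R)\to B\GL(R)^+=\Omega^\infty K_{\ge1}(R)$ is a homology isomorphism, and $\Omega^\infty$ commutes with realizations of connective spectra \cite[Prop.~1.4.3.9]{ha}. So $\Omega^\infty|K_{\ge1}|$ is an acyclic infinite loop space, which gives $|K_{\ge1}|=0$. Since $K_0(R_\bullet)=\Z$ is constant and $K_1(R_\bullet)=\GL_1(R_\bullet)$ is contractible, \eqref{layer0} follows.

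Now consider the two exact triangles
\begin{gather*}
(K/m)[2]\xrightarrow{\ \tau\ }(K/m)_{\ge2}\longrightarrow\Kt_{\ge2}, \\
(K_{\ge2})/m\longrightarrow(K/m)_{\ge2}\xrightarrow{\ b\ }\mu_m(F)[2]
\end{gather*}
of functors on the rings $R_p$. The first exists because $(K/m)[2]$ is 2-connective. In the second, the left-hand map is bijective on $\pi_i$ for $i\ge3$. On $\pi_2$ it is the inclusion of $K_2(R_p)/m$ in $K_2(R_p,\Z/m)$, whose cokernel the Bockstein $b$ identifies with $\mu_m(R_p)=\mu_m(F)$.

By \eqref{layer0}, the map $|b|$ is an equivalence, and $|b\circ\tau|$ is a map $\Z/m[2]\to\mu_m(F)[2]$. The latter sends 1 to a generator by Lemma \ref{bockstein}. So $|\tau|$ is an equivalence, and the first triangle gives the result.
\end{proof}

\subsection{The stalks of \texorpdfstring{$K/\tau$}{K/tau}}

\begin{prop} \label{stalks}
For every smooth semilocal ring $R$ and every $n\ge1$, the map $\sigma_n\colon H^n(R)\to\Kt_n(R)$ is bijective.
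\end{prop}
\begin{proof}
We may restrict attention to domains. By \eqref{low} and induction, we may assume that $n\ge2$ and that the result holds in lower degrees. Let $A(R)$ and $C(R)$ be the kernel and cokernel of $\sigma_n$.

The maps $\sigma$ commute with residues at a discrete valuation, up to a sign that depends only on $n$. Indeed, $H^n$ of the valued field is generated by the symbols $\{\pi,u_2,\dotsc,u_n\}$, where $\pi$ runs over uniformizers and the $u_i$ over units, and in both \'etale cohomology and K-theory such a symbol has residue $\pm\{\bar u_2,\dotsc,\bar u_n\}$. \medskip

Step 1: If $Q$ is the fraction field of $R$, then $A(R)\to A(Q)$ and $C(R)\to C(Q)$ are injective.

By (G), the groups $H^n(R)$ and $\Kt_n(R)$ are subgroups of $H^n(Q)$ and $\Kt_n(Q)$. Suppose that $\alpha\in H^n(Q)$ and $\sigma_n(\alpha)\in\Kt_n(R)$. Then the residues of $\sigma_n(\alpha)$ at primes of height 1 vanish. So do those of $\alpha$, because $\sigma_{n-1}$ is injective, and thus $\alpha\in H^n(R)$ by (G). In other words,
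\[ H^n(Q)/H^n(R)\to\Kt_n(Q)/\Kt_n(R) \]
is injective. Now apply the snake lemma. \medskip

Step 2: For every infinite field $L\supset F$, the simplicial groups $A(R_\bullet)$ and $C(R_\bullet)$ are constant, with values $A(L)$ and $C(L)$.

Let $G_*$ be either $H^*$ or $\Kt_*$. The map $G_*(L)\to G_*(L(t))$ is injective, because every non-empty open subset of $\mathbb A^1_L$ has a rational point. So by homotopy invariance, the localization sequence of $\mathbb A^1_L$ breaks into short exact sequences
\[ 0\to G_n(L)\to G_n(L(t))\xrightarrow{\ \partial\ }\bigoplus_x G_{n-1}(\kappa(x))\to0, \]
where $x$ runs over closed points. Since $\sigma_{n-1}$ is bijective, the snake lemma gives $A(L)\cong A(L(t))$ and $C(L)\cong C(L(t))$. Repeating this, we find that the composition
\[ C(L)\to C(R_p)\to C(L(t_1,\dotsc,t_p)) \]
is bijective. The second map is injective by Step 1, so the first is bijective. The same reasoning applies to $A$. \medskip

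Step 3: We have $A(L)=C(L)=0$.

Take $G=\Kt_{\ge2}$ in the spectral sequence \eqref{skeletal}. The rows $q<2$ are zero by definition, and the rows $2\le q<n$ are zero by induction and Lemma \ref{etale}. So no differential enters or leaves $E^2_{0,n}$ or $E^2_{1,n}$. The abutment is zero by Lemma \ref{K}, so
\[ \pi_0\bigl(\Kt_n(R_\bullet)\bigr)=\pi_1\bigl(\Kt_n(R_\bullet)\bigr)=0. \]
By Step 2 we have an exact sequence of simplicial Abelian groups
\[ 0\to A(L)\to H^n(R_\bullet)\to\Kt_n(R_\bullet)\to C(L)\to0 \]
whose outer terms are constant. Thus $C(L)$ is a quotient of $\pi_0(\Kt_n(R_\bullet))$, so it is zero. What remains is a short exact sequence, which gives an exact sequence
\[ \pi_1\bigl(\Kt_n(R_\bullet)\bigr)\to A(L)\to\pi_0\bigl(H^n(R_\bullet)\bigr). \]
We have just seen that the first term is zero, and the last is zero by Lemma \ref{etale}. So $A(L)=0$. \medskip

Taking $L=Q$ and using Step 1, we conclude that $A(R)=C(R)=0$.
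\end{proof}

\subsection{The spectral sequence}

For a smooth $F$-scheme $X$, let $\H^n_X(\mu_m^{\otimes n})$ be the Zariski sheaf associated to $U\mapsto H^n(U)$.

\begin{thmprime}
Let $F$ and $\tau$ be as in \S\ref{bott}. For every smooth $F$-scheme $X$ there is a convergent spectral sequence, functorial in $X$,
\[ E_2^{p,q}=H^p(\H^{-q}_X(\mu_m^{\otimes-q}))\Longrightarrow\Kt_{-p-q}(X,\Z/m). \]
\end{thmprime}
\noindent Theorem \ref{main} is the case $F=\C$, by Artin's comparison of \'etale and singular cohomology.

\begin{proof}
Since $K/\tau$ has the Mayer--Vietoris property for Zariski covers, and $X$ is noetherian of finite dimension, the theorem of Brown and Gersten \cite{bg} gives a convergent and functorial spectral sequence
\[ E_2^{p,q}=H^p(X,\mathcal F_{-q})\Longrightarrow\Kt_{-p-q}(X), \]
where $\mathcal F_n$ is the Zariski sheaf associated to $\Kt_n$. It remains to identify $\mathcal F_n$ with $\H^n(\mu_m^{\otimes n})$, as sheaves on the category of smooth $F$-schemes. Both are zero for $n<0$ and $\Z/m$ for $n=0$, so let $n\ge1$.

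Through $s$ and $h$, both sheaves receive maps from the sheaf associated to $U\mapsto(\mathcal O(U)^\times)^{\otimes n}$. If $F$ is infinite, then by (N) and Proposition \ref{stalks} these two maps are surjective and have the same kernel on every stalk. This gives the identification.

If $F$ is finite, choose a prime $\ell\nmid m$, and let $F'$ be the union of the extensions of $F$ of $\ell$-power degree. Each ring $\mathcal O_{X,x}\otimes_FF'$ is smooth semilocal. So the same argument identifies the sheaves associated to $U\mapsto\Kt_n(U_{F'})$ and $U\mapsto H^n(U_{F'})$, compatibly with the Frobenius $\phi\in\operatorname{Gal}(F'/F)$. In both theories the groups are killed by a power of $m$, and a subextension of degree $\ell^i$ has a transfer satisfying $\mathrm{tr}\circ\mathrm{res}=\ell^i$ and $\mathrm{res}\circ\mathrm{tr}=\sum_{0\le j<\ell^i}\phi^j$. Hence the kernels of $\phi-1$ on these two presheaves are $\Kt_n(U)$ and $H^n(U)$. Sheafification preserves kernels, so the identification descends to $F$.
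\end{proof}

\section{Rationally connected 4-folds} \label{4folds}

\begin{proof}[Proof of Theorem \ref{4fold_thm}, following {\cite[\S4.1]{ae}}]
In this section $H^i$ means $H^i(X,\Z)$, and $[m]$ denotes $m$-torsion. Set $B^{p,q}=H^p(\H^q_X(\Z))$ and $B^{p,q}_m=H^p(\H^q_X(\Z/m))$.

By Bloch and Ogus \cite{bo}, these groups vanish unless $0\le p\le q\le4$, the group $B^{p,p}$ is $CH^p(X)$ modulo algebraic equivalence, and there is a spectral sequence $E_2^{p,q}=B^{p,q}\Rightarrow H^{p+q}$ that induces the coniveau filtration. Colliot-Th\'el\`ene and Voisin \cite[Thm.~3.1]{ctv} showed that the sheaves $\H^q_X(\Z)$ are torsion-free, which gives exact sequences
\[ 0\to B^{p,q}/m\to B^{p,q}_m\to B^{p+1,q}[m]\to0. \]
They also showed that when $CH_0(X)=\Z$, as it is here, $B^{0,q}=0$ for $q>0$ and $B^{p,4}$ is torsion for $p<4$ \cite[Prop.~3.3]{ctv}. Finally, $X$ is simply connected and has $h^{0,4}=0$ \cite[Cor.~4.18]{debarre}.

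Thus the only possible Bloch--Ogus differential is $B^{1,4}\to B^{3,3}$, and we read off
\begin{gather*}
B^{1,2}=H^3, \qquad B^{1,3}=H^4/\text{alg.\ classes}, \qquad B^{2,3}=N^2H^5, \\
B^{2,4}=H^6/\text{alg.\ classes}, \qquad B^{3,4}=H^7=0, \qquad B^{4,4}=\Z, \\
0\to H^5/N^2H^5\to B^{1,4}\to\Griff_1(X)\to0.
\end{gather*}
Since $B^{2,4}$ is torsion, the integral Hodge conjecture in degree 6 says that $B^{2,4}=0$. Since the rational Hodge conjecture holds for uniruled 4-folds \cite{cm}, the integral one in degree 4 says that $B^{1,3}$ is torsion-free.

In the spectral sequence of Theorem \ref{main}, the term $B_m^{p,q}$ contributes to $\Kt_{q-p}$, and $d_r$ maps it to $B_m^{p+r,\,q+r-1}$. We have $B_m^{3,4}=0$, so $B_m^{0,4}$, $B_m^{1,4}$, and $B_m^{1,3}$ survive intact. \medskip

(a) The only term of degree 4 is $B_m^{0,4}=B^{1,4}[m]$. It vanishes for all $m$ exactly when the torsion group $B^{1,4}$ is zero. \medskip

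(b) Assume the conditions of (a). The terms of degree 3 are $B_m^{1,4}=B^{2,4}[m]$ and $B_m^{0,3}=B^{1,3}[m]$. The first vanishes for all $m$ exactly when $B^{2,4}=0$. In that case $B_m^{2,4}=0$, so the second survives, and it vanishes for all $m$ exactly when $B^{1,3}$ is torsion-free. \medskip

(c) Assume the conditions of (b). The remaining terms of degree 2 are $B_m^{0,2}=H^3[m]$ and $B_m^{1,3}$. The latter survives, and is an extension of $H^5[m]$ by $B^{1,3}/m$. It vanishes for all $m$ exactly when $H^5$ is torsion-free and the finitely generated group $B^{1,3}$ is zero. Given the integral Hodge conjecture and $h^{0,4}=0$, this last condition is equivalent to $h^{1,3}=0$.
\end{proof}

\end{document}
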